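# Sharp signal thresholds for efficient entrywise inference under staggered adoption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan and Wainwright showed that a missing entry of a noisy low-rank panel can be estimated with Gaussian error of optimal variance. They asked whether their noise and incoherence conditions can be improved, in particular in their dependence on the rank. We give necessary and sufficient conditions for their four-block model, for all aspect ratios and all ranks $r=o(\min\{N_1,T_1\})$. The rank disappears from the noise condition, and in unbalanced designs the threshold falls by a further polynomial factor. Upper bounds on leverage can be dropped once a third term is added to the variance, and we show that this term is unavoidable. The upper bounds are non-asymptotic and also cover general staggered designs and heteroskedastic sub-Gaussian noise.

## 1. Setting and previous results

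Let $M=XF^\top$ be a matrix of known rank $r$. Write $X_k,F_j\in\mathbb R^r$ for the rows of its factors. Give the target unit and the target period the label $0$, so the target is $\theta=M_{00}$. For some $p\ge n$ and $q\ge m$, we observe $Y=M+E$ on:

- the *wide block* $[n]\times[q]$ and the *tall block* $[p]\times[m]$;
- the target column $y=Y_{[n],0}$ and the target row $x=Y_{0,[m]}^\top$, whose noise vectors we call $e$ and $f$.

The *anchor* is $A=M_{[n],[m]}$.

In the four-block design of Yan and Wainwright [YW], these are all the data, with $n=N_1$, $m=T_1$, $p=N-1$ and $q=T-1$. In a general staggered design, $[n]$ indexes the units untreated in the target period, and $[m]$ indexes the periods before the target unit's adoption. One may always take $p=n$ and $q=m$.

The noise entries are independent and satisfy $\mathbb E\exp(uE_{kj})\le \exp(u^2\sigma^2/2)$ for all real $u$. *Gaussian noise* means i.i.d. $N(0,\sigma^2)$. Signal strength is measured by a number $s>0$ such that

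$$\sigma_r(A)\ge s\sigma\sqrt{nm},\qquad \sigma_r(M_{[n],[q]})\ge s\sigma\sqrt{nq},\qquad \sigma_r(M_{[p],[m]})\ge s\sigma\sqrt{pm}. \tag{1}$$

Put $\lambda=s\sqrt{nm}$. No bound on the condition number is assumed.

The sub-block condition of [YW] gives the first inequality in (1) with $s\asymp\sigma_r^\star/\omega$ in their notation. In the four-block design it gives all three if the target row and column have leverage at most $1/2$ in $M$.

Let $\alpha$ and $\beta$ be the minimum-norm solutions of $A^\top\alpha=\mathbb Ex$ and $A\beta=\mathbb Ey$. Then $\theta=\alpha^\top A\beta$. Define

$$a=\|\alpha\|,\qquad b=\|\beta\|,\qquad v^2=a^2+b^2+a^2b^2,$$

$$\mathcal L(\alpha,\beta)=\alpha^\top e+f^\top\beta-\alpha^\top E_{[n],[m]}\,\beta .$$

For Gaussian noise, $\mathcal L(\alpha,\beta)\sim N(0,\sigma^2v^2)$. The variance in [YW] is $\gamma^\star=\sigma^2(a^2+b^2)$, and

$$1\le \sigma^2v^2/\gamma^\star\le 1+(a\wedge b)^2. \tag{2}$$

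*Typical leverage*, meaning local incoherence parameters of order one, corresponds to $a^2\asymp r/n$ and $b^2\asymp r/m$.

### The best previous result

Put $\zeta=\log(N+T)$. Assume Gaussian noise, the sub-block condition and $n\wedge m\gtrsim\zeta$. The main theorem of [YW] gives an estimator and a variable $G\sim N(0,1)$ with $|(\hat\theta-\theta)/\sqrt{\gamma^\star}-G|\le\delta$, with probability $1-O((N+T)^{-10})$. In our notation its conditions are:

- **(Y1)** $s^2(n\wedge m)\gtrsim(r+\zeta)/\delta^2$;
- **(Y2)** $\max(an,bm)\lesssim\delta\lambda$;
- **(Y3)** $(a\wedge b)\sqrt\zeta\lesssim\delta$;
- **(Y4)** $\lambda(a\vee b)\gtrsim\sqrt{\zeta(r+\zeta)}/\delta$.

The same paper proves that $\gamma^\star$ is a lower bound on the variance.

Xia, Yan and Wainwright [XYW] extend inference with that estimator to heteroskedastic noise. Bai and Ng [BN] assume strong factors. The conditions of Choi and Yuan [CY] grow with the rank and the condition number. Agarwal, Dahleh, Shah and Shen [ADSS] treat more irregular observation patterns. Bordino, Berrett and Klopp [BBK] bound the risk for bilinear forms in multilayer panels, optimally up to constants, rank factors and logarithms. To my knowledge, the signal strength needed for efficient inference had not been determined.

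## 2. The sharp thresholds

Consider a sequence of four-block designs with Gaussian noise. All parameters may vary along the sequence. Call a sequence of classes $\mathcal M$ *attainable* if some estimator, possibly randomized, satisfies

$$\sup_{M\in\mathcal M}\ \sup_{z\in\mathbb R}\Big|\mathbb P_M\Big(\frac{\hat\theta-\theta}{\sigma v}\le z\Big)-\Phi(z)\Big|\to0 .$$

The estimator may know $\sigma$ and the parameters of the class.

**Theorem 1.** Suppose $r=o(n\wedge m)$.

**(A) Arbitrary leverage above a floor.** Let $h\in(0,1]$. The class of rank-$r$ matrices satisfying (1) and $a^2+b^2\ge h$ is attainable if and only if

$$S_1:=s^2m+s^2q\min(1,s^2n)\to\infty,\qquad S_2:=s^2n+s^2p\min(1,s^2m)\to\infty,\qquad \frac{\lambda^2h}{r}\to\infty .$$

**(B) Typical leverage.** Let $n\le m$ (otherwise transpose), and fix $D\ge1$. The class of rank-$r$ matrices satisfying (1), $a^2\ge r/(Dn)$ and $b\le D\sqrt{r/m}+1/\lambda$ is attainable if and only if

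$$s^2\gg\frac1m+\frac1{\sqrt{pm}} .$$

Whenever these conditions hold, the estimator of Section 3 succeeds without knowing $\sigma$. It also gives a data-driven interval $\hat\theta\pm z\hat\sigma\hat v$ whose coverage tends to $2\Phi(z)-1$ uniformly over the class.

The term $1/\lambda$ in (B) lets the mean of $y$ move by one noise unit, so that the class contains local alternatives. With $h=r/(n\wedge m)$, the conditions in (A) reduce to

$$s^2\gg\frac1{\max(N_1,T_1)}+\frac1{\min(N,T)}. \tag{3}$$

For typical leverage and $n\le m$, part (B) compares with (Y1) as follows.

| Design | Required by [YW] | Necessary and sufficient |
|---|---|---|
| $n\asymp m\asymp N$ | $s^2\gg(r+\zeta)/n$ | $s^2\gg1/n$ |
| Few controls: $n\ll N\asymp m$ | $s^2\gg(r+\zeta)/n$ | $s^2\gg1/N$ |
| Long panel: $n\asymp N\ll m$ | $s^2\gg(r+\zeta)/n$ | $s^2\gg1/\sqrt{nm}$ |

The next result shows that $\sigma^2v^2$ is the right benchmark. In particular, $\gamma^\star$ is not achievable when $a\wedge b$ stays bounded away from zero.

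**Proposition 2.** In the Gaussian four-block model, take any sequence of matrices $M$ satisfying (1) with $\lambda(1\wedge v)\to\infty$. There are rank-$r$ matrices $M_w$, at Frobenius distance $\sigma|w|$ from $M$ on the observed cells, such that

$$\lim_{w_0\to\infty}\ \liminf\ \inf_{\hat\theta}\sup_{|w|\le w_0}\frac{\mathbb E_{M_w}(\hat\theta-\theta(M_w))^2}{\sigma^2v^2}\ge1 .$$

## 3. The estimator and its finite-sample bound

The estimated singular subspaces are used only as instruments, and they are computed from data independent of the block being inverted.

The ingredients have precedents: other units and periods as instruments [IKM], cross-fitting over blocks of a matrix [AADS], and the doubly robust form $\mathcal L$ from synthetic difference-in-differences [AAHIW]. We also use the fact that the shorter singular subspace of a rectangular matrix is easier to estimate [CZ], and that asymmetric noise creates little bias [CCF].

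### Splitting

Partition $[p]$ into $P_1,P_2,P_3$ and $[q]$ into $Q_1,Q_2,Q_3$, with indices taken modulo 3. Put $I_k=P_k\cap[n]$ and $J_l=Q_l\cap[m]$. The split is *$\epsilon$-balanced* if, for every $k$ and for $S\in\{[n],[p]\}$,

$$(1-\epsilon)X_S^\top X_S\preceq3X_{S\cap P_k}^\top X_{S\cap P_k}\preceq(1+\epsilon)X_S^\top X_S,$$

and the analogous inequalities hold for $F$.

**Lemma 3.** The following splits can be produced without knowing $M$. In (b) and (c), balance holds with probability at least $1-Ce^{-t}$ for any $t\ge1$ such that the stated $\epsilon$ is at most $1/2$.

- **(a)** Gaussian noise, known $\sigma$: $\epsilon=0$.
- **(b)** Gaussian noise, unknown $\sigma$: $\epsilon=C\sqrt{(r+t)/(n\wedge m)}$.
- **(c)** General noise: $\epsilon=C\sqrt{\ell\,(t+\log r)}$. Here $\ell$ is the largest row or column leverage score in the anchor, wide and tall blocks of $M$.

Cases (a) and (b) first transform the data. The transformation preserves $\theta,a,b,\sigma$ and $\mathcal L(\alpha,\beta)$, and changes $s$ and the dimensions by constant factors only.

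*Proof.* (a) We use the standard device of Gaussian sample cloning. To each row in $[p]$, adjoin two rows of simulated $N(0,\sigma^2)$ noise with the same observation pattern. Multiply each triple by an orthogonal matrix with first column $(1,1,1)^\top/\sqrt3$. Then do the same for the columns in $[q]$. The noise is again i.i.d., and each $X_k$ or $F_j$ with nonzero index is replaced by three copies divided by $\sqrt3$. Put one copy in each fold.

(b) If $p<2n$, discard the rows in $[p]\setminus[n]$, and treat the columns likewise. Apply independent Haar rotations to four groups: the anchor rows, the other rows in $[p]$, the anchor columns, and the other columns in $[q]$. Cut each group into nearly equal thirds.

Each nonempty group has $d\ge n\wedge m$ members. After rotation, its factor space has an orthonormal basis distributed as $\mathcal G(\mathcal G^\top\mathcal G)^{-1/2}$, where $\mathcal G$ is standard Gaussian with $d$ rows and at most $r$ columns. The Gram matrices of $\mathcal G$ and its thirds have relative error at most $C\sqrt{(r+t)/d}$ [V, Theorem 4.6.1]. This gives balance within each group, and the inequalities add across groups.

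(c) Assign rows and columns to folds independently and uniformly. After normalizing $X_S^\top X_S=I$, a fold's Gram matrix is a sum of independent positive semidefinite matrices of norm at most $\ell$, with mean $I/3$. The matrix Chernoff bound [Tr] gives failure probability at most $2r\exp(-\epsilon^2/(9\ell))$ for each of the twelve balance conditions. ∎

### Definition

Choose two source blocks $\mathcal B_1$ and $\mathcal B_2$, each either the wide block or the tall block. Let $\mathcal B_j$ have size $p_j\times q_j$. Write $Y^{k,l}$ for the part of $\mathcal B_1$ in $P_k\times Q_l$, and $\operatorname{top}_r$ for the leading $r$ left singular vectors.

For each of the nine pairs $(k,l)$, do the following.

1. If $p_1\le q_1$, set $\hat U=\operatorname{top}_r\big(Y^{k+1,l+1}(Y^{k+2,l+1})^\top\big)$ and let $\hat V$ be an orthonormal basis for the columns of $(Y^{k+1,l+1})^\top\hat U$. If $p_1>q_1$, set $\hat V=\operatorname{top}_r\big((Y^{k+1,l+1})^\top Y^{k+1,l+2}\big)$.
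2. Let $Z$ be an orthonormal basis for the columns of $Y_{I_k,\,Q_{l+1}\cap[q_1]}\hat V$.
3. Obtain $W\in\mathbb R^{J_l\times r}$ by applying steps 1 and 2 to the transposed data, with source $\mathcal B_2$.
4. Set
$$H=W(Z^\top Y_{I_k,J_l}W)^{-1}Z^\top,$$
$$\hat\theta_{kl}=x_{J_l}^\top Hy_{I_k},\qquad\hat\alpha_{kl}=H^\top x_{J_l},\qquad\hat\beta_{kl}=Hy_{I_k}.$$

If a rank deficiency occurs, set these outputs to zero. Let $\hat\theta,\hat\alpha,\hat\beta$ be the averages over the nine pairs, with the vectors padded by zeros.

For a tail parameter $t$, define

$$\eta_1^2=\frac1{s^2q_1}+\frac1{s^4p_1q_1},\qquad\eta_2^2=\frac1{s^2p_2}+\frac1{s^4p_2q_2},\qquad\kappa=(1+\eta_1)(1+\eta_2)\frac{\sqrt{r+t}}\lambda,$$

$$d_\alpha=(\eta_1+\epsilon+\kappa)a+\kappa,\qquad d_\beta=(\eta_2+\epsilon+\kappa)b+\kappa,$$

$$\Delta=d_\alpha(1+b)+d_\beta(1+a)+d_\alpha d_\beta .$$

**Theorem 4.** Fix $c_0>0$. There are constants $C_0,C$, depending only on $c_0$, with the following property. Assume sub-Gaussian noise as in Section 1, condition (1), and a fixed $\epsilon$-balanced split with $\epsilon\le1/2$. Suppose

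$$2\le t\le c_0(n\wedge m),\qquad s^4p_jq_j\ge C_0\quad(j=1,2),\qquad\kappa\sqrt t\le1/C_0 .$$

Then, with probability at least $1-Ce^{-t}$,

$$|\hat\theta-\theta-\mathcal L(\alpha,\beta)|\le C\sigma\sqrt t\,\Delta,\qquad\|\hat\alpha-\alpha\|\le Cd_\alpha,\qquad\|\hat\beta-\beta\|\le Cd_\beta .$$

If $\eta_1,\eta_2,\kappa\le1$, then $d_\beta\le C(1+b)$. Since $a,b,ab\le v$, this gives

$$\frac\Delta v\le C\Big(\eta_1+\eta_2+\epsilon+\frac{\sqrt{r+t}}{\lambda(1\wedge v)}\Big). \tag{4}$$

Using only the anchor already gives a direct strengthening of the theorem in [YW].

**Corollary 5.** Consider any staggered design with Gaussian noise and known $\sigma$, and take $p=n$, $q=m$. Let $\delta\in(0,1]$ and $2\le t\le c_0(n\wedge m)$. Suppose

$$s^2(n\wedge m)\ge Ct/\delta^2,\qquad\lambda v\ge C\sqrt{t(r+t)}/\delta .$$

Then $|(\hat\theta-\theta)/(\sigma v)-G|\le\delta$ with probability at least $1-Ce^{-t}$, where $G\sim N(0,1)$. The same holds for unknown $\sigma$ if also $n\wedge m\ge Ct(r+t)/\delta^2$.

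*Proof.* Each of $\eta_1^2$, $\eta_2^2$ and $(r+t)/\lambda^2$ is at most a constant times $1/(s^2(n\wedge m))$. Apply Lemma 3(a) or (b), Theorem 4 and (4). ∎

Take $t=10\zeta$. The rank is removed from (Y1), conditions (Y2) and (Y3) are deleted, and the remaining condition follows from (Y4). If (Y3) does hold, then (2) allows $\sigma v$ to be replaced by $\sqrt{\gamma^\star}$, at the cost of a constant factor in $\delta$.

The corollary also covers every bilinear form $w_1^\top M_dw_2$ of the missing block $M_d$ in a four-block design. Take $w_1,w_2$ to be unit vectors, and replace $x,y$ by the corresponding combinations of treated rows and columns. The model of Section 1 still holds. For block averages, $a$ and $b$ need not be small, so removing (Y3) matters.

## 4. Proof of Theorem 4

Normalize $\sigma=1$. The constants $c,C$ below do not depend on $C_0$, which is chosen last. "With high probability" means with probability at least $1-Ce^{-t}$.

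We use the usual net bound [V, Section 4.4]. For fixed matrices $\Pi_1,\Pi_2$, any noise block $E$ and any $u\ge1$, with probability at least $1-e^{-u}$,

$$\|\Pi_1^\top E\Pi_2\|\le C\|\Pi_1\|\|\Pi_2\|\sqrt{\operatorname{rank}\Pi_1+\operatorname{rank}\Pi_2+u}. \tag{5}$$

Integrating the tail gives the same bound for the $L^u$ norm.

Balance implies that restricting a block in (1) to one row fold and one column fold reduces its $r$-th singular value by a factor of at most 6.

### 4.1 An exact identity

**Lemma 6.** Suppose $Y=A+E$, $y=A\beta+e$ and $x=A^\top\alpha+f$, with $\alpha\in\operatorname{col}Z$ and $\beta\in\operatorname{col}W$. Suppose $H=W(Z^\top YW)^{-1}Z^\top$ exists. Put $e'=e-E\beta$ and $f'=f-E^\top\alpha$. Then

$$Hy=\beta+He',\qquad H^\top x=\alpha+H^\top f',\qquad x^\top Hy=\alpha^\top A\beta+\mathcal L(\alpha,\beta)+f'^\top He'.$$

*Proof.* We have $HY\beta=\beta$ and $\alpha^\top YH=\alpha^\top$. Substitute $y=Y\beta+e'$ and $x=Y^\top\alpha+f'$, and expand. ∎

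### 4.2 Quality of the instruments

For $U$ with $r$ orthonormal columns, define

$$\tan(Z,U)=\|(I-UU^\top)Z(U^\top Z)^{-1}\|.$$

This depends on $Z$ only through its column space. For orthonormal $Z$, we have $\sigma_r(U^\top Z)^{-2}=1+\tan^2(Z,U)$.

**Lemma 7.** Let $U$ and $V$ be orthonormal bases for the columns of $X_{I_k}$ and $F_{J_l}$. With high probability, $\tan(Z,U)\le C\eta_1$ and $\tan(W,V)\le C\eta_2$.

*Proof.* By symmetry it suffices to treat $Z$. Put $Q'=Q_{l+1}\cap[q_1]$, and let $V'$ be an orthonormal basis for the columns of $F_{Q'}$. Put $\Lambda=s\sqrt{p_1q_1}/6$. By hypothesis, $\sqrt{p_1q_1}/\Lambda^2\le36/\sqrt{C_0}$.

Suppose first that $p_1\le q_1$. Write $Y^{k+j,l+1}=Y_j=M_j+E_j$ for $j=1,2$. Both $M_j$ have row space $\operatorname{col}V'$ and satisfy $\sigma_r(M_j)\ge\Lambda$. Therefore

$$Y_1Y_2^\top=(Y_1V')(Y_2V')^\top+E_1(I-V'V'^\top)E_2^\top .$$

By (5), with high probability $\|E_jV'\|\le C\sqrt{p_1}$ and $\|E_j\|\le C\sqrt{q_1}$. Applying (5) conditionally on $E_2$ bounds the last term in the display by $C\sqrt{p_1q_1}$.

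The first term has rank $r$, and its $r$-th singular value is at least $\Lambda^2/4$. Its column space is within angle $C\sqrt{p_1}/\Lambda$ of $\operatorname{col}M_1$. By Wedin's theorem, $\operatorname{col}\hat U$ is within a further angle $C\sqrt{p_1q_1}/\Lambda^2$. Both angles are small for large $C_0$, so $\sigma_r(M_1^\top\hat U)\ge\Lambda/2$. Hence

$$\sigma_r(V'^\top Y_1^\top\hat U)\ge\Lambda/2-C\sqrt{p_1}\ge\Lambda/4,\qquad\|(I-V'V'^\top)Y_1^\top\hat U\|\le C\sqrt{q_1}.$$

Thus $\tan(\hat V,V')\le C\sqrt{q_1}/\Lambda$, and

$$\sigma_r(V'^\top\hat V)^{-2}\le C\big(1+1/(s^2p_1)\big). \tag{6}$$

If $p_1>q_1$, the argument for $\hat U$, transposed, shows that $\hat V$ is within a small angle of $V'$. So (6) holds in that case too.

Now consider $Z_0=M_{I_k,Q'}\hat V+E_{I_k,Q'}\hat V$. The first summand has column space $\operatorname{col}U$. By (1) and (6), its $r$-th singular value is at least $c\sqrt n/\eta_1$.

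The matrix $\hat V$ uses no row of $I_k$. So (5) gives, with high probability,

$$\|E_{I_k,Q'}\hat V\|\le C\sqrt n,\qquad\|U^\top E_{I_k,Q'}\hat V\|\le C\sqrt{r+t}.$$

Since $q_1\ge m$, we have $\eta_1\sqrt{(r+t)/n}\le\kappa+C/\sqrt{C_0}$, which is small. Hence $\sigma_r(U^\top Z_0)\ge c\sqrt n/\eta_1$, and $\tan(Z_0,U)\le C\eta_1$. ∎

### 4.3 The quadratic term

A spectral-norm bound on the remainder in Lemma 6 would lose a factor $\sqrt r$. The next lemma avoids this loss by a self-bounding decoupling argument.

**Lemma 8.** Let $Z,W$ be fixed matrices with $r$ orthonormal columns, let $B$ be a fixed $r\times r$ matrix, and let $z,w$ be fixed unit vectors. Put $G=Z^\top EW$ and $R=(B+G)^{-1}$. Let $\mathcal E$ be the event that $R$ exists and $\|R\|\le L$. If $t\ge2$ and $L\sqrt{t(r+t)}$ is below a small absolute constant, then

$$\big\|z^\top GRGw\,1_{\mathcal E}\big\|_{L^t}\le CL\sqrt{t(r+t)} .$$

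*Proof.* Let $\Psi$ be the supremum of the left side over all $B,z,w$ and all admissible noise laws. These include laws under which some entries vanish. By (5), $\Psi<\infty$.

For a set $S$ of cells, let $G_S$ be $G$ computed with the entries of $E$ outside $S$ set to zero. Taking $S$ to be a uniformly random set of cells gives

$$z^\top GRGw=\sum_{k,j}E_{kj}^2\,(Zz)_k\,(WRZ^\top)_{jk}\,(Ww)_j+4\,\mathbb E_S\big[z^\top G_SRG_{S^c}w\big]. \tag{7}$$

*The diagonal sum.* Put $\omega_{kj}=|(Zz)_k(Ww)_j|$, so that $\sum\omega_{kj}^2=1$. Define

$$\mathcal N(E)^2=\sup_\Gamma\sum_{k,j}\omega_{kj}|\Gamma_{jk}|E_{kj}^2,$$

where $\Gamma$ ranges over matrices with $\max|\Gamma_{jk}|\le L$ and $\|\Gamma\|_F\le L\sqrt r$. On $\mathcal E$, the diagonal sum is at most $\mathcal N(E)^2$ in absolute value.

The function $\mathcal N$ is a seminorm and is increasing in each $|E_{kj}|$. It satisfies

$$\mathcal N(E)\le\sqrt L\,\|E\|_F,\qquad\mathcal N(E)^2\le L\sqrt r\,\Big(\sum\omega_{kj}^2E_{kj}^4\Big)^{1/2}.$$

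By quantile coupling, we may assume $|E_{kj}|\le C(1+|g_{kj}|)$ for i.i.d. standard normals $g_{kj}$. The all-ones matrix has $\mathcal N^2\le L\sqrt r$, and $\mathbb E\,\mathcal N(g)^2\le L\sqrt{3r}$. Gaussian concentration for the $\sqrt L$-Lipschitz function $\mathcal N$ now gives

$$\|\mathcal N(E)^2\|_{L^t}\le CL(\sqrt r+t).$$

*The decoupled term.* Fix $S$, and let $\mathcal F=\{\|G_S\|\le1/(2L)\}$. By (5) and the hypothesis on $L$, we have $\mathbb P(\mathcal F^c)\le e^{-2t(r+t)}$. By Hölder's inequality, the event $\mathcal E\cap\mathcal F^c$ contributes at most $CL(r+t)e^{-(r+t)}\le CL$ to the $L^t$ norm.

On $\mathcal E\cap\mathcal F$, the inverse $R_0=(B+G_{S^c})^{-1}$ exists and has norm at most $2L$. Moreover $R=R_0-RG_SR_0$. Define $w'=R_0G_{S^c}w$ when $R_0$ exists with norm at most $2L$, and $w'=0$ otherwise. On $\mathcal E\cap\mathcal F$,

$$z^\top G_SRG_{S^c}w=z^\top G_Sw'-z^\top G_SRG_Sw'.$$

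Condition on the entries in $S^c$, which determine $w'$. The first term has conditional $L^t$ norm at most $C\sqrt t\,\|w'\|$. The second, multiplied by $1_{\mathcal E}$, has conditional $L^t$ norm at most $\Psi\|w'\|$. This is because it has the form in the lemma, with $B+G_{S^c}$ in place of $B$ and $G_S$ in place of $G$.

By (5), the $L^t$ norm of $\|w'\|$ is at most $CL\sqrt{r+t}$. Applying Minkowski's inequality to (7) gives

$$\Psi\le CL\sqrt{t(r+t)}+CL\sqrt{r+t}\,\Psi .$$

The last coefficient is at most $1/2$, which proves the lemma. ∎

### 4.4 Completing the proof

Let $\alpha_k$ and $\beta_l$ be the minimum-norm solutions of $X_{I_k}^\top\alpha_k=X_0$ and $F_{J_l}^\top\beta_l=F_0$, padded by zeros. Put $\bar\alpha=\frac13\sum_k\alpha_k$ and $\bar\beta=\frac13\sum_l\beta_l$.

Choose the factorization so that $X_{[n]}^\top X_{[n]}=I$. Then $\alpha=X_{[n]}X_0$ and $\alpha_k=X_{I_k}(X_{I_k}^\top X_{I_k})^{-1}X_0$. Balance, together with the same argument for $\beta$, gives

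$$\|\alpha_k\|\le Ca,\qquad\|\bar\alpha-\alpha\|\le C\epsilon a,\qquad\|\beta_l\|\le Cb,\qquad\|\bar\beta-\beta\|\le C\epsilon b. \tag{8}$$

Fix $(k,l)$, and let $E,e,f$ now denote the noise restricted to $I_k$ and $J_l$. The instrument $Z$ uses no column of $Q_l$, and $W$ uses no row of $P_k$. Neither uses $x$ or $y$. So $(Z,W)$ is independent of $(E,e,f)$. Condition on $(Z,W)$, on the event of Lemma 7.

Put

$$\tilde\alpha=Z(U^\top Z)^{-1}U^\top\alpha_k,\qquad\tilde\beta=W(V^\top W)^{-1}V^\top\beta_l .$$

Then $X_{I_k}^\top\tilde\alpha=X_0$ and $F_{J_l}^\top\tilde\beta=F_0$ exactly. Hence Lemma 6 applies to $M_{I_k,J_l}$ with these weights, and $\tilde\alpha^\top M_{I_k,J_l}\tilde\beta=\theta$. Also

$$\|\tilde\alpha-\alpha_k\|\le C\eta_1a,\qquad\|\tilde\beta-\beta_l\|\le C\eta_2b. \tag{9}$$

Since $\kappa\le1$, it follows that $\kappa(1+\|\tilde\alpha\|)\le Cd_\alpha$ and $\kappa(1+\|\tilde\beta\|)\le Cd_\beta$.

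Lemma 7 gives $\sigma_r(Z^\top M_{I_k,J_l}W)\ge c\sqrt{r+t}/\kappa$, while (5) gives $\|Z^\top EW\|\le C\sqrt{r+t}$. So with high probability,

$$\|H\|\le L:=C\kappa/\sqrt{r+t}.$$

Further applications of (5) give

$$\|He'\|\le C\kappa(1+\|\tilde\beta\|),\qquad\|H^\top f'\|+\|H^\top E^\top\tilde\alpha\|\le C\kappa(1+\|\tilde\alpha\|). \tag{10}$$

Lemma 6 and (8)–(10) prove the bounds on $\hat\alpha$ and $\hat\beta$.

The remainder in Lemma 6 is

$$f'^\top He'=f^\top He'-\tilde\alpha^\top EHe+\tilde\alpha^\top EHE\tilde\beta .$$

In the first term, $f$ is independent of $He'$. In the second, $e$ is independent of $H^\top E^\top\tilde\alpha$. Both are therefore controlled by (10) and a sub-Gaussian tail bound. Since $\tilde\alpha\in\operatorname{col}Z$ and $\tilde\beta\in\operatorname{col}W$, Lemma 8 and Markov's inequality control the third. With high probability,

$$|f'^\top He'|\le C\sqrt t\,\kappa(1+\|\tilde\alpha\|)(1+\|\tilde\beta\|)\le C\sqrt t\,\Delta .$$

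By (9), $\mathcal L(\tilde\alpha,\tilde\beta)-\mathcal L(\alpha_k,\beta_l)$ is a linear form in $(E,e,f)$ whose coefficients have Euclidean norm at most $C\Delta$. So with high probability,

$$|\hat\theta_{kl}-\theta-\mathcal L(\alpha_k,\beta_l)|\le C\sqrt t\,\Delta .$$

Finally, $\frac19\sum_{k,l}\mathcal L(\alpha_k,\beta_l)=\mathcal L(\bar\alpha,\bar\beta)$. By (8), this differs from $\mathcal L(\alpha,\beta)$ by another linear form with coefficient norm at most $C\Delta$. This proves Theorem 4. ∎

## 5. Proof of Theorem 1: sufficiency

Use the split of Lemma 3(b), and let $t\to\infty$ sufficiently slowly. Then $\epsilon\sqrt t\to0$. It suffices to check the hypotheses of Theorem 4 and show that $\sqrt t\,\Delta/v\to0$ uniformly.

**Part (A).** By symmetry, assume $n\le m$. Then $s^2n\le1+s^2p\min(1,s^2m)$. So $S_2\to\infty$ implies $s^2p\to\infty$ and $s^4pm\to\infty$. Taking $\mathcal B_2$ tall gives $\eta_2\to0$.

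Take $\mathcal B_1$ tall if $s^2m\ge S_1/2$, and wide otherwise. In either case,

$$\eta_1^2\le4/S_1+1/(s^4pm)\to0.$$

We also have $s^4p_jq_j\ge\eta_j^{-2}$ and $(1\wedge v)^2\ge h$. Since $\lambda^2h/r\to\infty$, the hypotheses of Theorem 4 hold, and (4) gives the claim.

**Part (B).** Take both source blocks tall. The assumption says exactly that $\eta_1\to0$. Now $\eta_2$ may diverge. However, since $p,m\ge n$ and eventually $s^4pm\ge1$, direct calculation gives

$$\frac{1+\eta_2^2}{\lambda^2}\le\frac{2\eta_1^2}n,\qquad\frac{\eta_2^2}m\le\frac{\eta_1^2}n .$$

With constants depending on $D$, it follows that

$$\kappa\le C\eta_1\sqrt{tr/n},\qquad b\le C\sqrt{r/n},\qquad\eta_2b\le C\eta_1\sqrt{r/n}.$$

Put $\chi=\eta_1\sqrt t+\epsilon$. Since $\sqrt{r/n}\le C(a\wedge1)$, we get $d_\alpha\le C\chi a$ and $d_\beta\le C\chi(a\wedge1)$. Hence $\Delta\le C\chi v$, which gives the claim.

**Confidence intervals.** Define $\hat v$ by substituting $\hat\alpha,\hat\beta$ into the formula for $v$. Since $v$ is the Euclidean norm of $(\alpha,\beta,\alpha\beta^\top)$, Theorem 4 gives $|\hat v-v|\le C\Delta$.

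Define

$$\hat\sigma^2=\frac1{nm}\min_{\operatorname{rank}B\le r}\|Y_{[n],[m]}-B\|_F^2 .$$

Let $E$ be the anchor noise. Because $B-A$ has rank at most $2r$,

$$\|E\|_F^2-2r\|E\|^2\le nm\hat\sigma^2\le\|E\|_F^2 .$$

By (5) and $r=o(n\wedge m)$, we have $\hat\sigma/\sigma\to1$ in probability, uniformly in $M$. The coverage statement follows. ∎

In (B), and in the special case (3) with $n\le m$, both sources can be taken tall. The procedure then needs no knowledge of $s$.

**Heteroskedastic noise.** Suppose the noise is sub-Gaussian with variances in $[c\sigma^2,\sigma^2]$, and $\ell\log(2r)\to0$. With Lemma 3(c), the same proof gives $\hat\theta-\theta=\mathcal L(\alpha,\beta)+o_P(\sigma v)$ at the same thresholds. Every coefficient of $\mathcal L(\alpha,\beta)$ is at most $\sqrt\ell\,v$ in absolute value. Lyapunov's theorem therefore gives

$$\frac{\hat\theta-\theta}{\sqrt{\operatorname{Var}\mathcal L(\alpha,\beta)}}\Rightarrow N(0,1).$$

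The interval $\hat\theta\pm z\sigma\hat v$ is then asymptotically conservative. We do not construct a consistent variance estimator in this case; [XYW] give one under their conditions.

## 6. Proof of Theorem 1: necessity

The idea is that an efficient estimator would reveal the direction of $\alpha$ from the data outside the target column. Below the threshold, that direction cannot be recovered.

Set $\sigma=1$, and suppose the class is attainable although a condition fails. Increasing $s$ shrinks both classes. After passing to a subsequence, and increasing $s$ or transposing if needed, one of the following holds for a constant $K\ge1$.

1. Class (A), with $\lambda^2h/r=K$.
2. Class (B), with $s^2m\min(1,s^2p)=K$. In this case put $h=r/n$.
3. Class (A), with $\lambda^2h/r\to\infty$ and $S_1\le K$.

In every case, eventually $\lambda^2h\ge1$.

### The prior

Draw $F_1,\dots,F_q$ independently from $N(0,4s^2I_r)$. Independently draw $\xi$ uniformly from $\{\pm1\}^d$. Choose $X_{[n]}$ with Gram matrix $nI_r$, and a unit vector $\nu\in\mathbb R^r$, as follows.

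- In cases 1 and 2, let $d=r$, fix $X_{[n]}$, and put $\nu=\xi/\sqrt r$.
- In case 3, let $d=\lceil n/2\rceil$ and let $\nu$ be the first coordinate vector. The first column of $X_{[n]}$ is $\sqrt{n/d}\,(\xi,0)$. Its other columns are fixed and supported on the last $n-d$ rows.

The rows indexed by $[p]\setminus[n]$ are zero if $p<2n$. Otherwise they are fixed with Gram matrix $(p-n)I_r$. Thus $X_{[p]}^\top X_{[p]}=p'I_r$ with $p/2\le p'\le p$.

Fix a constant $u\in(0,1)$. With an independent uniform sign, set

$$X_0=\sqrt{nh}\,\nu,\qquad F_0=\pm u\nu/\sqrt n .$$

Let $g=g(\xi)=X_{[n]}\nu/\sqrt n$, which is a unit vector. Then

$$\alpha=\sqrt h\,g,\qquad\mathbb Ey=\pm ug,\qquad\theta=\pm u\sqrt h,\qquad\|g(\xi)-g(\xi')\|=\|\xi-\xi'\|/\sqrt d .$$

Since $r=o(m)$, condition (1) holds with prior probability tending to one. On that event $b\le u/\lambda$, so $M$ belongs to the class, and

$$v^2\le h+2u^2/\lambda^2\le h(1+2u^2). \tag{11}$$

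With probability tending to one, these matrices also satisfy $X^\top X\asymp pI_r$, $F^\top F\asymp s^2qI_r$ and $F_{[m]}^\top F_{[m]}\asymp s^2mI_r$. So they have bounded condition number and satisfy the sub-block condition of [YW] with absolute constants.

### Each coordinate of $\xi$ is hard to recover

Let $\mathcal D$ consist of all data except $y$, together with the estimator's internal randomness. Integrate out $F_1,\dots,F_q$, so that the columns are independent given $\xi$. We claim that the Kullback–Leibler divergence between the laws of $\mathcal D$ before and after flipping one coordinate $\xi_k$ is at most $64K$.

*Cases 1 and 2.* Only $x$ depends on $\xi$. Given rows $[p]$ of a column $j\le m$, the vector $F_j$ is Gaussian with covariance a multiple of the identity. Its conditional mean $\hat F_j$ satisfies

$$\mathbb E\hat F_{jk}^2=4s^2\frac{4s^2p'}{1+4s^2p'}\le16s^2\min(1,s^2p).$$

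The conditional variance of $x_j$ is at least one and does not depend on $\xi$. The flip moves its conditional mean by $2\sqrt{nh/r}\,|\hat F_{jk}|$. The total divergence is therefore at most

$$32\,(nh/r)\,s^2m\min(1,s^2p)\le32K.$$

*Case 3.* For $j\le m$, conditioning on $F_j$ bounds the divergence of column $j$ by $2(n/d)\cdot4s^2\le16s^2$.

For $j>m$, condition on all entries of the column except the $k$-th. Their law does not depend on $\xi_k$. The conditional mean of $F_{j1}$ has second moment at most $16s^2\min(1,s^2n)$. The conditional variance of $Y_{kj}$ is at least one and does not depend on $\xi_k$. So this column contributes at most $64s^2\min(1,s^2n)$.

The total is at most $64S_1\le64K$, which proves the claim.

By the Bretagnolle–Huber inequality [Ts, Section 2.4], any possibly randomized estimate $\xi'_k$ based on $\mathcal D$ satisfies

$$\mathbb P(\xi'_k\ne\xi_k)\ge\tfrac14e^{-64K}. \tag{12}$$

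### The contradiction

Let $\psi(\mathcal D,y)=1$ if $\hat\theta>0$, and $\psi=-1$ otherwise. View $\psi$ as a test of the sign of $\theta$. By attainability and (11), its average error probability satisfies

$$\operatorname{err}\le\Phi\big(-u/\sqrt{1+2u^2}\big)+o(1)\le\Phi(-u)+u^3+o(1). \tag{13}$$

Let $\mathbb P_0$ keep the law of $(\xi,\mathcal D)$ and make $y\sim N(0,I_n)$ independent of them. The two signs have likelihood ratios $\exp(\pm ug^\top y-u^2/2)$ with respect to $\mathbb P_0$. Put

$$\varrho=\mathbb P_0\big(\psi\ne\operatorname{sgn}(g^\top y)\big).$$

The oracle test $\operatorname{sgn}(g^\top y)$ has error $\Phi(-u)$. Comparing $\psi$ with it gives

$$\operatorname{err}=\Phi(-u)+e^{-u^2/2}\,\mathbb E_0\Big[|\sinh(ug^\top y)|\,1\{\psi\ne\operatorname{sgn}(g^\top y)\}\Big]\ge\Phi(-u)+\frac{u\varrho^2}4 . \tag{14}$$

The last step uses $\mathbb E[|G|1_B]\ge\mathbb P(B)^2/2$ for a standard normal $G$ and any event $B$. This follows from $\mathbb P(|G|\le z)\le z$.

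To bound $\varrho$ below, draw $\xi'$ independently from the posterior of $\xi$ given $\mathcal D$, and put $g'=g(\xi')$. Under $\mathbb P_0$, the triples $(\xi',\mathcal D,y)$ and $(\xi,\mathcal D,y)$ have the same law. Hence

$$2\varrho\ge\mathbb P_0\big(\operatorname{sgn}(g^\top y)\ne\operatorname{sgn}(g'^\top y)\big)=\frac{\mathbb E\angle(g,g')}\pi\ge\frac{\mathbb E\|g-g'\|}\pi\ge\frac2{\pi d}\sum_k\mathbb P(\xi_k\ne\xi'_k).$$

By (12), $\varrho\ge\varrho_0:=e^{-64K}/(4\pi)$. Choosing $u=\varrho_0/4$ makes (13) and (14) contradictory. ∎

**General staggered designs.** Case 1 does not need the four-block pattern. Conditioning on $F_j$ for all $j\ne0$ bounds the divergence by $8\lambda^2h/r$, whatever else is observed outside the target row and column. So $\lambda^2h/r\to\infty$ is necessary in every staggered design.

In particular, for $h=r/(n\wedge m)$, the threshold $s^2(n\vee m)\to\infty$ is sharp in every staggered design with $p\wedge q\gtrsim n\vee m$. This includes all designs with $n\asymp m$. For other staircases, we claim only sufficiency of the remaining conditions.

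## 7. Proof of Proposition 2

Set $\sigma=1$ and $u=w/v$. Add $u(-\alpha\beta^\top,\alpha,\beta)$ to $(A,\mathbb Ey,\mathbb Ex)$, and leave the other observed means unchanged. This perturbation is $w$ times a fixed unit vector. The resulting experiment is therefore equivalent to observing $N(w,1)$.

For $|w|\le w_0$, eventually $\|u\alpha\beta^\top\|\le w_0\le\lambda/2$. The anchor keeps its row and column spaces, so the perturbed means have a unique rank-$r$ completion $M_w$.

Apply Lemma 6 with $Z,W$ bases of the column and row spaces of $A$, treating the perturbation as the noise. Then $H$ is the pseudoinverse of the perturbed anchor, $\|H\|\le2/\lambda$, and

$$\theta(M_w)=\theta+wv+u^2(1+v^2)\,\beta^\top H\alpha .$$

Since $ab\le\min(v,v^2)$, the last term divided by $v$ is at most $2w_0^2(1+1/v)/\lambda$ in absolute value. This tends to zero.

Estimating $(\theta(M_w)-\theta)/v$ is thus, up to a uniformly vanishing error, estimating a normal mean $w\in[-w_0,w_0]$ from one observation. By the van Trees inequality, the minimax risk of that problem is at least $1/(1+\pi^2/w_0^2)$. Let $w_0\to\infty$. ∎
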